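\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{Natural Operations on the Lie Algebra of a Vertex $F$-Algebra}
\author{Claude}
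\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Upmeier has shown that the translation coinvariants of a vertex $F$-algebra carry a skew-symmetric bracket satisfying the Jacobi identity. We show that they often carry more structure, governed by the $p$-series of the formal group law $F$. If $[p]_F(z)$ is an invertible Laurent series modulo every prime $p$, then the natural operations on the coinvariants, and all identities between them, are those of the primitive elements of a free associative algebra. This condition is also necessary. In particular, over a field of characteristic $p$ the Lie algebra is naturally restricted if and only if $F$ has finite height.
\end{abstract}

\maketitle

\section{Introduction and results}

Borcherds \cite{Bor} attached a Lie algebra to every vertex algebra. Li \cite{Li} introduced vertex $F$-algebras, in which translations are governed by a formal group law $F$, and showed that in characteristic zero they are equivalent to ordinary vertex algebras. For a vertex $F$-algebra $(V,\one,\cS,Y)$ over any commutative ring $R$, Upmeier \cite{Up} proved that
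\begin{equation}\label{bracket}
[a,b]=\Res^F_{z=0}Y(a,z)b\,dz\qquad\text{on}\qquad \bar V=V\Big/\sum_{n\geq1}\cS^{(n)}(V)
\end{equation}
is well defined and skew-symmetric and satisfies the Jacobi identity. This conclusion is the same for all $F$. It leaves open whether $[a,a]=0$, and whether the bracket is the only structure on $\bar V$. We answer both questions, and the answers depend on $F$.

An \emph{operation} is a family of maps of sets $\theta\colon\bar V^r\to\bar V$ that is natural in the vertex $F$-algebra $V$. It is \emph{reduced} if $\theta(0,\dots,0)=0$. Every operation is a reduced one plus a multiple of the vacuum (Section~\ref{s43}). Let $T_r=R\langle x_1,\dots,x_r\rangle$ be the free associative algebra, and let $\Prim_r$ be its module of primitive elements for the coproduct $x_i\mapsto x_i\otimes1+1\otimes x_i$. It contains the Lie polynomials, and it contains $x_1^p$ when $pR=0$.

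For a prime $p$, call $F$ \emph{$p$-divisible} if $[p]_F(z)$ is a unit of $(R/p)\ls z$. Call $F$ \emph{divisible} if it is $p$-divisible for all $p$. The multiplicative law is divisible over every ring. Over a field of positive characteristic, divisible means of finite height.

Our main theorem is proved in Sections~\ref{s44} and~\ref{s45}.

\begin{Theorem*}
Let $F$ be a formal group law over a commutative ring $R$.
\begin{itemize}
\item[(a)] For every reduced operation $\theta$ there is a unique $P\in T_r$, the \emph{symbol} of $\theta$, such that
\[
\ad\theta(a_1,\dots,a_r)=P(\ad a_1,\dots,\ad a_r)
\]
for all $V$ and all $a_i\in\bar V$. The symbol is primitive.
\item[(b)] The following are equivalent:
\begin{itemize}
\item[(i)] $F$ is divisible;
\item[(ii)] for all $r$, the symbol is a bijection from the reduced operations in $r$ variables onto $\Prim_r$;
\item[(iii)] every reduced operation with central values is zero.
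\end{itemize}
\item[(c)] The identity $[a,a]=0$ holds in every $\bar V$ if and only if $F$ is $2$-divisible.
\item[(d)] If $pR=0$ for a prime $p$, the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is $p$-divisible;
\item[(ii)] $\bar V$ is a restricted Lie algebra, naturally in $V$;
\item[(iii)] $(\ad a)^p$ is an inner derivation for all $V$ and all $a\in\bar V$.
\end{itemize}
The natural $p$-map is then unique.
\end{itemize}
\end{Theorem*}

By uniqueness, symbols are compatible with linear combinations and composition. For divisible $F$, part (b) therefore lists all reduced operations and all identities between them. Upmeier's theorem, which we use, is the part of multidegree $(1,\dots,1)$ of this structure. Over a field, the reduced operations are as follows (see Corollary~\ref{additive} for the last case):
\begin{itemize}
\item in characteristic zero, the Lie polynomials;
\item in characteristic $p$ and finite height, the restricted Lie polynomials;
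\item in characteristic $p$ and infinite height, the sums of a Lie polynomial and a reduced operation with central values, of which there are nonzero examples.
\end{itemize}
When $F$ is not divisible we do not classify the central operations, and we determine the image of the symbol only in the cases of Corollary~\ref{additive}.

One motivation is the construction by Gross and Upmeier \cite{GU} of graded vertex $F$-algebras on the complex oriented homology of $H$-spaces. The laws of complex $K$-theory and of the Morava $K$-theories are divisible, whereas that of mod $p$ homology is not. As in \cite{Up}, we treat only ungraded algebras.

Restricted structures on affine and Virasoro Lie algebras are a standard tool for particular modular vertex algebras \cite{AW,DL,JLM}. To our knowledge, no natural $p$-map on $\bar V$ has been constructed before. Several of our ingredients have predecessors. Free vertex algebras with a locality bound are due to Roitman \cite{Roi}. For their description by symmetric functions see Dotsenko--Mozgovoy \cite{DM}, and for the correlation function approach see Hortsch--Kriz--Pultr \cite{HKP}. Theorem~\ref{residues} is a version, for formal groups over any ring, of the identification by Beilinson and Drinfeld of the unit chiral operad with the Lie operad \cite[Theorem~3.1.5]{BD}. Fresse \cite{Fr} described restricted Lie algebras by invariants of the Lie operad. Proposition~\ref{trace} is an algebraic analogue of the Tate vanishing theorem of Greenlees and Sadofsky \cite{GS}.

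Section~\ref{s2} contains background. Section~\ref{s3} studies translation invariant functions on configuration spaces of the formal group. Its main point is that divisibility provides a function whose trace under the symmetric group is $1$, and such a function takes the place of the scalar $1/m!$. Section~\ref{s4} applies this to vertex $F$-algebras.

We use the following notation.
\begin{itemize}
\item $M\ps z$ and $M\ls z$ are the power series and the Laurent series with coefficients in an $R$-module $M$.
\item $u+_Fv=F(u,v)$ and $u-_Fv=F(u,\iota v)$, where $\iota$ is the inverse of $F$.
\item $[p]_F(z)=z+_F\dots+_Fz$, with $p$ terms.
\item $\Sigma_m$ is the symmetric group, and $\Tr_\Gamma=\sum_{\gamma\in\Gamma}\gamma$ for a finite group $\Gamma$.
\item $\langle P,w\rangle$ is the coefficient of a word $w$ in a noncommutative polynomial $P$.
\end{itemize}

\section{Background on formal groups and Lie polynomials}\label{s2}

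\subsection{Formal groups}

Formal group laws are commutative and one-dimensional. The series
\begin{equation}\label{units}
z_1-_Fz_2\qquad\text{and}\qquad(z_1+_Fu)-(z_2+_Fu)
\end{equation}
are unit multiples of $z_1-z_2$. Let $\omega_F=(1+O(t))\,dt$ be the invariant differential. The $F$-residue of $f\in M\ls t$ is $\Res^F_tf=\Res_{t=0}f\omega_F$. By \cite[Section~3.8]{Up},
\begin{equation}\label{resinv}
\Res^F_tf(t+_Fu)=\Res_t^Ff(t),
\end{equation}
where the left side is expanded in nonnegative powers of $u$. Also $\Res_t^Ft^{-1}=1$ and $\Res^F_t\iota(t)^{-1}=-1$.

\begin{Example}
If $p$ is invertible in $R$, every law is $p$-divisible. For $F=u+v+cuv$ we have $[p]_F(z)\equiv c^{p-1}z^p$ modulo $p$, so $F$ is $p$-divisible exactly when $c$ is a unit modulo $p$. Over an integral domain of characteristic $p$, a law is $p$-divisible exactly when the lowest nonzero coefficient of $[p]_F$ exists and is a unit. Thus finite height at every point is not enough: the height must not jump.
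\end{Example}

\subsection{Primitive polynomials}

Let $L_r\subset\Prim_r$ be the Lie subalgebra of $T_r$ generated by the $x_i$. We write multilinear polynomials in letters $y_1,\dots,y_m$, and denote the multilinear Lie polynomials by $\Lie(m)$. A polynomial without constant term is primitive if and only if, for any two nonempty words, its coefficients at their shuffles add up to zero.

Let $\alpha\in\mathbb N^r$ and $m=|\alpha|$. Divide $\{1,\dots,m\}$ into consecutive blocks of sizes $\alpha_1,\dots,\alpha_r$, and let $\Sigma_\alpha\subset\Sigma_m$ be the subgroup preserving each block. For a multilinear word $w$, let $\underline w$ be obtained by replacing $y_k$ with $x_i$ when $k$ is in the $i$-th block. The \emph{polarization} of a polynomial $P$ of multidegree $\alpha$ is
\[
\tilde P=\sum_w\langle P,\underline w\rangle\,w .
\]
It is the multilinear part of $P(y_1+\dots+y_{\alpha_1},\dots)$. The next facts are classical \cite{Fr,Reu}; we check that they hold over any ring.

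\begin{Proposition}\label{primitive}
Let $m=|\alpha|\geq1$. Then $\Lie(m)$ is free of rank $(m-1)!$, and polarization is a bijection from the primitive polynomials of multidegree $\alpha$ onto $\Lie(m)^{\Sigma_\alpha}$.
\end{Proposition}

\begin{proof}
Skew symmetry and the Jacobi identity express each multilinear bracket monomial through the elements
\[
[y_{\sigma1},[\dots,[y_{\sigma(m-1)},y_m]\dots]],\qquad\sigma\in\Sigma_{m-1}.
\]
The only word ending in $y_m$ in such an element is $y_{\sigma1}\cdots y_{\sigma(m-1)}y_m$. So these elements form a basis.

Let $\ell$ be multilinear and primitive. After subtracting a Lie polynomial, no word of $\ell$ ends in $y_m$. If $\ell\ne0$, choose a word $w_1y_mw_2$ of $\ell$ with $w_2$ as short as possible. Every other shuffle of $w_1y_m$ and $w_2$ has fewer letters after $y_m$. This contradicts primitivity. Hence multilinear primitives are Lie polynomials.

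Finally, polarization is a bijection onto the $\Sigma_\alpha$-invariant multilinear polynomials, and the shuffle conditions for $P$ and for $\tilde P$ are the same equations.
\end{proof}

The proof also shows that elements of $\Lie(m)$ can be evaluated on any module with a skew-symmetric bracket satisfying the Jacobi identity, in particular on $\bar V$.

\section{Formal calculus on configuration spaces}\label{s3}

\subsection{Functions and functionals}\label{s31}

Let $z=(z_1,\dots,z_m)$ and $\Delta(z)=\prod_{i<j}(z_i-z_j)$. This is a non-zero-divisor on $M\ps z$. Put
\[
\cO^N_m(M)=\Delta^{-N}M\ps z,\qquad\cO_m(M)=\bigcup_N\cO_m^N(M).
\]
Elements of $\cO_m^N(M)$ are said to have \emph{order} $N$. The group $\Sigma_m$ acts by $\sigma z_i=z_{\sigma i}$.

Write $u+_Fz=(u+_Fz_1,\dots,u+_Fz_m)$. By \eqref{units}, translation maps $\cO^N_m(M)$ into $\cO_m^N(M)\ps u$. Let $\cC_m^N(M)\subset\cO^N_m(M)$ and $\cC_m(M)\subset\cO_m(M)$ consist of the $f$ with $f(u+_Fz)=f(z)$. Then $\cC_0(M)=\cC_1(M)=M$, and $\cC_m(M)$ is a module over the ring $\cC_m(R)$. For $i\ne j$, the elements
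\begin{equation}\label{Cunits}
z_i-_Fz_j\qquad\text{and}\qquad(z_i-_Fz_k)-(z_j-_Fz_k)
\end{equation}
are units of $\cC_m(R)$.

To \emph{expand} a fraction in a module of iterated Laurent series means to make the indicated substitution in numerator and denominator and to invert the denominator in the corresponding ring. For example, if $f$ has order $N$ and $z,z'$ are two tuples of variables, then
\begin{equation}\label{cluster}
f(u+_Fz,z')\in\Delta(z)^{-N}\Delta(z')^{-N}M\ls u\ps{z,z'},
\end{equation}
because $(u+_Fz_i)-z_j'$ has constant term $u$.

Let $\Gamma\subset\Sigma_m$. A \emph{functional} on $\cC_m^\Gamma$ is a family of linear maps $\cC_m(M)^\Gamma\to M$ that is natural in $M$. Functionals on $\cO_m^N$ and the other spaces are defined in the same way. The functor $\cO_m^N$ is represented by the free module on the coefficients of $\Delta^Nf$. The subfunctors $(\cO^N_m)^\Gamma$ and $(\cC^N_m)^\Gamma$ are cut out by linear equations, each in finitely many coefficients, so they are represented by quotients of this module. By Yoneda's lemma, a functional is given on functions of order $N$ by a finite linear combination of coefficients of $\Delta^Nf$. We write $\lambda_z$ when the functional $\lambda$ acts in the variables $z$.

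\subsection{Iterated residues}

Let $\cR(m)$ be the module of functionals $\rho$ on $\cC_m$ that are invariant under translation of each variable separately:
\[
\rho\bigl(f(z_1,\dots,z_i+_Fu,\dots,z_m)\bigr)=\rho(f)\qquad(1\le i\le m).
\]
Here $\rho$ is applied to each coefficient of $u$. For $2\leq j\leq m$ and $f\in\cC_m(M)$, expand $f(z_j+_Ft,z_2,\dots,z_m)$ in $\cC_{m-1}(M)\ls t$, where $\cC_{m-1}$ has the variables $z_2,\dots,z_m$. Let $\res_jf$ be the $F$-residue of this expansion. If the expansion has no negative powers of $t$, then all factors $z_1-z_j$ can be cancelled from the denominator of $f$.

To a multilinear word $w=y_{i_1}\cdots y_{i_m}$ we attach a version of the Parke--Taylor factor \cite{PT},
\[
\kappa_w=\prod_{k=1}^{m-1}\frac1{z_{i_k}-_Fz_{i_{k+1}}}\in\cC^1_m(R).
\]

\begin{Theorem}\label{residues}
For $m\geq1$, the map $\rho\mapsto\sum_w\rho(\kappa_w)w$ is a $\Sigma_m$-equivariant isomorphism $\cR(m)\to\Lie(m)$. Its inverse $\ell\mapsto\rho_\ell$ satisfies
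\begin{gather}
\rho_\ell(\kappa_wh)=\langle\ell,w\rangle\,h(0)\qquad\text{for }h\in\cC_m^0(M),\label{chain}\\
\rho_\ell=\rho_{\ell'}\circ\res_j\qquad\text{for }\ell=\ell'(y_2,\dots,[y_1,y_j],\dots,y_m),\label{recursion}
\end{gather}
where $\ell'\in\Lie(m-1)$ and $[y_1,y_j]$ stands in the place of $y_j$.
\end{Theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. We first prove
\begin{equation}\label{span}
\cR(m)=\sum_{j=2}^m\cR(m-1)\circ\res_j .
\end{equation}
A functional on the right is invariant under translation of $z_1$ by \eqref{resinv}, and clearly also under translation of $z_i$ for $i\ne1,j$. Translating $z_j$ has the same effect on $\cC_m$ as translating all other variables by the inverse. This proves one inclusion.

For the other, write $(t+_Fu)^{-1}=\sum_{k\geq0}\epsilon_k(t)u^k$. The lowest term of $\epsilon_k$ is $(-1)^kt^{-k-1}$, and $\Res^F_t\epsilon_k=\delta_{k,0}$ by \eqref{resinv}. Subtracting polar parts, we can write any $f\in\cC_m(M)$ as a finite sum
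\[
f=f_0+\sum_{j=2}^m\sum_{k\geq0}c_{jk}\,\epsilon_k(z_1-_Fz_j),
\]
where $c_{jk}\in\cC_{m-1}(M)$, $c_{j0}=\res_jf$, and the denominator of $f_0$ does not involve $z_1$. Let $\rho\in\cR(m)$. It kills the terms with $k\geq1$, since each is the coefficient of $u^k$ in the $z_1$-translate of $c_{jk}/(z_1-_Fz_j)$.

We claim that $\rho(f_0)=0$. Put $t=z_1-_Fz_m$. Then $f_0=\sum_{k\geq0}c_kt^k$ with all $c_k$ in $\cC_{m-1}^N(M)$ for one $N$, and $\rho$ kills $t^n\cC_m^N(M)$ for large $n$. So it suffices to show that $\rho(ct^k)=0$ for $c\in\cC^N_{m-1}(M)$ and all $k$. If this fails for $c$, take $k$ maximal with $\rho(ct^k)\neq0$. Invariance gives
\[
\rho\bigl(c\,H(t+_Fu,u)\bigr)=\rho\bigl(c\,H(t,u)\bigr)\qquad\text{for all }H\in R\ps{t,u}.
\]
For $H=t^{k+1}(t-_Fu)^k$ the right side is zero. The left side is $\rho(c\,(t+_Fu)^{k+1}t^k)=u^{k+1}\rho(ct^k)$, a contradiction.

Hence $\rho=\sum_j\rho_j\circ\res_j$ with $\rho_j(c)=\rho(c/(z_1-_Fz_j))$. Each $\rho_j$ lies in $\cR(m-1)$; for invariance in $z_j$, translate $z_1$ and $z_j$ together. This proves \eqref{span}.

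Now let $w'$ be the word $w$ with $y_1$ deleted. Put $\varepsilon=1$ if $y_1$ immediately precedes $y_j$ in $w$, put $\varepsilon=-1$ if it immediately follows $y_j$, and put $\varepsilon=0$ otherwise. Then
\begin{equation}\label{resrule}
\res_j(\kappa_wh)=\varepsilon\,\kappa_{w'}\,h|_{z_1=z_j}.
\end{equation}
For $\ell,\ell'$ as in \eqref{recursion} we also have $\langle\ell,w\rangle=\varepsilon\langle\ell',w'\rangle$. By induction, $\rho_{\ell'}\circ\res_j$ therefore maps to $\ell$ and satisfies \eqref{chain}.

Such polynomials $\ell$ span $\Lie(m)$, because $\ad y_1$ is a derivation. So our map is a surjection onto $\Lie(m)$. By \eqref{span} its source is generated by $(m-1)!$ elements, and its target is free of that rank. Thus it is an isomorphism. It is equivariant because $\sigma\kappa_w=\kappa_{\sigma w}$.
\end{proof}

\subsection{Traces}

\begin{Proposition}\label{trace}
Let $\Gamma\subset\Sigma_m$. Suppose that $\Gamma$ fixes an index, or that $F$ is $p$-divisible for every prime $p$ dividing $|\Gamma|$. Then there is $g\in\cC_m(R)$ with $\Tr_\Gamma g=1$. The map $\lambda\mapsto\lambda\circ\Tr_\Gamma$ is a bijection from the functionals on $\cC_m^\Gamma$ onto the $\Gamma$-invariant functionals on $\cC_m$, with inverse $\rho\mapsto\rho(g\,\cdot)$.
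\end{Proposition}

\begin{proof}
Put $C=\cC_m(R)$. The traces form an ideal of $C^\Gamma$. If it is proper, it lies in a maximal ideal $\mathfrak m$ of $C$, since $C$ is integral over $C^\Gamma$. Let $\pi\colon C\to C/\mathfrak m$ be the projection, so that $\sum_\gamma\pi\circ\gamma=0$. Distinct homomorphisms to a field are linearly independent. Hence the order of the subgroup $\{\gamma:\pi\circ\gamma=\pi\}$ is zero in $C/\mathfrak m$. By Cauchy's theorem,
\begin{equation}\label{inertia}
\text{some }\sigma\in\Gamma\text{ of prime order }p\in\mathfrak m\text{ satisfies }\sigma f\equiv f\bmod\mathfrak m\text{ for all }f\in C.
\end{equation}

If $\Gamma$ fixes $k$, choose $i$ with $\sigma i\ne i$. Then $(z_i-_Fz_k)-(z_{\sigma i}-_Fz_k)$ lies in $\mathfrak m$, contrary to \eqref{Cunits}.

In the other case, let $(i_1\cdots i_p)$ be a cycle of $\sigma$, and put $t_k=z_{i_k}-_Fz_{i_{k+1}}$ for $k\in\mathbb Z/p$. The $t_k$ are congruent modulo $\mathfrak m$, and $t_1+_F\dots+_Ft_p=0$. As a power series in the $t_k$, the difference between this sum and $[p]_F(t_1)$ lies in the ideal generated by the $t_k-t_1$. So $[p]_F(t_1)\in\mathfrak m$. But $p$ and $[p]_F(z)$ generate the unit ideal of $R\ls z$, and $z\mapsto t_1$ defines a ring homomorphism $R\ls z\to C$. This is a contradiction, so $g$ exists.

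For invariant $f$ we have $f=\Tr_\Gamma(gf)$. For invariant $\rho$ and any $f$ we have $\rho(g\Tr_\Gamma f)=\rho((\Tr_\Gamma g)f)=\rho(f)$. These formulas prove the last assertion.
\end{proof}

\subsection{Obstructions}\label{s34}

Fix a prime $p$, and index $z_1,\dots,z_p$ by $\mathbb Z/p$. Let $\sigma$ be the cycle $i\mapsto i+1$, and put $\Tr_\sigma=1+\sigma+\dots+\sigma^{p-1}$.

First let $t_1,\dots,t_p$ be independent variables, permuted by $\sigma$, and let $\Pi=t_1\cdots t_p$. The monomials fixed by $\sigma$ are the powers of $\Pi$. Every other orbit of monomials is free and has a member divisible by $t_p$. Therefore
\begin{equation}\label{decomp}
t_1+_F\dots+_Ft_p=s(\Pi)+\Tr_\sigma(t_p\eta)
\end{equation}
for some $s\in R\ps q$ and $\eta\in R\ps{t_1,\dots,t_p}$ with $\eta(0)=1$. Setting all $t_i=z$ gives
\begin{equation}\label{pseries}
[p]_F(z)\equiv s(z^p)\pmod p.
\end{equation}
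From now on put $t_i=z_i-_Fz_{i+1}\in\cC_p(R)$. Then the left side of \eqref{decomp} vanishes, and $\kappa:=\kappa_{y_1\cdots y_p}=t_p/\Pi$.

\begin{Proposition}\label{obstruction}
Suppose that $F$ is not $p$-divisible.
\begin{itemize}
\item[(a)] There are an $R$-module $M$ with $pM=0$ and a function $h\in\cC_p^0(M)$ such that $h(0)\ne0$ and $\Tr_\sigma(\kappa h)=0$.
\item[(b)] There is a functional $\mu$ on $\cC_p$ with $\mu\circ\Tr_\sigma=0$ whose restriction to $\cC_p^{\Sigma_p}$ is nonzero.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) By \eqref{pseries}, the ideal $(p,s)$ of $R\ls q$ is proper. Put
\[
M=R\ls q\big/\bigl((p,s)+qR\ps q\bigr),\qquad\chi(x)=\sum_{n\geq0}[q^{-n}]\,x^n\in M\ps x.
\]
Then $\chi(0)=[1]\neq0$, because $1+qR\ps q$ consists of units. The coefficient of $x^n$ in $s(x)\chi(x)$ is $[q^{-n}s(q)]=0$. Take $h=\eta\,\chi(\Pi)$. By \eqref{decomp},
\[
\Tr_\sigma(\kappa h)=\Pi^{-1}\Tr_\sigma(t_p\eta)\,\chi(\Pi)=-\Pi^{-1}s(\Pi)\chi(\Pi)=0.
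\]

(b) There is an identity
\[
(x-1)^{p-1}=1+x+\dots+x^{p-1}+p\,\beta(x)
\]
with $\beta\in\mathbb Z[x]$ and $\beta(1)=-1$. By (a), the function $f=(\sigma-1)^{p-2}(\kappa h)$ is therefore fixed by $\sigma$.

The sum of all multilinear words in $p$ letters is the polarization of $x_1^p$, so it is a Lie polynomial over $\mathbb F_p$. Lift it to $\ell_0\in\Lie(p)$ over $\mathbb Z$. With $\tau=\sigma^{-1}$ we have $(\tau-1)\ell_0=p\ell$ for an integral Lie polynomial $\ell$, and $\Tr_\sigma\ell=0$. Hence $\rho_\ell\circ\Tr_\sigma=0$.

Let $w=y_1\cdots y_p$. The number $\langle\Tr_\sigma\ell_0,w\rangle$ is the sum of the coefficients of $\ell_0$ at the cyclic rotations of $w$. It is zero, as $\ell_0$ is a sum of commutators. So
\[
\langle(\tau-1)^{p-2}\ell,w\rangle=\langle\beta(\tau)\ell_0,w\rangle\equiv\beta(1)=-1\pmod p.
\]
Equivariance and \eqref{chain} give $\rho_\ell(f)=-h(0)\ne0$.

It remains to pass from $\sigma$-invariants to $\Sigma_p$-invariants. Put
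\[
A=\cC_p(R)^\sigma/\Tr_\sigma\cC_p(R),\qquad B=\cC_p(M)^\sigma/\Tr_\sigma\cC_p(M).
\]
Then $B$ is an $A$-module on which $\rho_\ell$ is defined. For $k\in\mathbb F_p^\times$ let $\gamma_k$ be the permutation $i\mapsto ki$, and put $\Pi_k=\gamma_k\Pi=\prod_i(z_i-_Fz_{i+k})$. Every maximal ideal of $A$ comes from an ideal $\mathfrak m$ as in \eqref{inertia} for $\Gamma=\langle\sigma\rangle$. Modulo $\mathfrak m$,
\[
\Pi_k-\Pi_l\equiv\bigl((z_{-k}-_Fz_0)-(z_{-l}-_Fz_0)\bigr)^p,
\]
which is nonzero for $k\ne l$ by \eqref{Cunits}. So the Vandermonde matrix $(\Pi_k^j)$, $0\leq j\leq p-2$, is invertible over $A$.

The functions $f_j=\sum_{\gamma\in\Sigma_p/\langle\sigma\rangle}\gamma(\Pi^jf)$ are $\Sigma_p$-invariant. The cosets fixed by $\sigma$ are those of the $\gamma_k$, and the others form free orbits. Hence $f_j=\sum_k\Pi_k^j\,\gamma_kf$ in $B$. Solving these equations gives $f=\sum_j\psi_jf_j$ in $B$, with $\psi_j\in\cC_p(R)^\sigma$. Thus $\rho_\ell(\psi_jf_j)\ne0$ for some $j$, and we take $\mu=\rho_\ell(\psi_j\,\cdot)$.
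\end{proof}

\section{Vertex $F$-algebras and their operations}\label{s4}

\subsection{Axioms and correlation functions}

We use the definition of \cite[Section~4.1]{Up}.

\begin{Definition}
A \emph{vertex $F$-algebra} is an $R$-module $V$ with an element $\one$ and linear maps $\cS(u)=\sum_n\cS^{(n)}u^n\colon V\to V\ps u$ and $Y\colon V\otimes V\to V\ls u$ such that:
\begin{enumerate}
\item $Y(\one,u)=\mathrm{id}$ and $Y(a,u)\one\in a+uV\ps u$;
\item $\cS(0)=\mathrm{id}$, $\cS(u)\one=\one$, $\cS(u)\cS(v)=\cS(u+_Fv)$, and $Y(\cS(v)a,u)=Y(a,u+_Fv)$;
\item $Y(Y(a,u)b,v)c$ and $Y(a,u+_Fv)Y(b,v)c$ agree after multiplication by some power of $u+_Fv$;
\item $Y(a,u)b=\cS(u)Y(b,\iota u)a$.
\end{enumerate}
Powers of $u+_Fv$ are expanded in nonnegative powers of $v$. Morphisms are linear maps preserving $\one$, $\cS$ and $Y$.
\end{Definition}

By \cite[Sections~4.1 and~4.2]{Up}, we have $Y(a,u)\one=\cS(u)a$, and
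\begin{gather}
\cS(v)Y(a,u)=Y(a,u+_Fv)\cS(v),\label{conj}\\
(u-v)^N[Y(a,u),Y(b,v)]=0\quad\text{for some }N.\label{local}
\end{gather}
There \eqref{local} is stated for a fixed third argument $c$. Its proof shows that the two products applied to $c$ are expansions of one fraction, whose pole along $u=v$ is bounded by the pole order of $Y(a,z)b$. So $N$ does not depend on $c$.

A tuple $\ba=(a_1,\dots,a_m)$ has \emph{order} $N$ if \eqref{local} holds for all pairs $a_i,a_j$, including $i=j$. Then $\Delta^NY(a_1,z_1)\cdots Y(a_m,z_m)\one$ does not depend on the order of the operators, so it has no negative powers of any variable. Hence there is a unique \emph{correlation function} $X(\ba)\in\cO^N_m(V)$ whose expansion in $V\ls{z_1}\cdots\ls{z_m}$ is $Y(a_1,z_1)\cdots Y(a_m,z_m)\one$. It is multilinear, and it is unchanged when the $a_i$ and the $z_i$ are permuted simultaneously. By \eqref{conj} and axiom (2),
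\begin{align}
\cS(u)X(\ba)(z)&=X(\ba)(u+_Fz),\label{Xshift}\\
X(a_1,\dots,\cS(u)a_i,\dots,a_m)(z)&=X(\ba)(z_1,\dots,z_i+_Fu,\dots,z_m).\label{Xshifti}
\end{align}
By \eqref{Xshift}, the image $\bar X(\ba)$ of $X(\ba)$ in $\cO_m(\bar V)$ lies in $\cC_m(\bar V)$.

\begin{Proposition}\label{ope}
Let $(\ba,\bb)=(a_1,\dots,a_m,b_1,\dots,b_l)$ have order $N$, and let $\lambda$, $\mu$ be functionals on $\cO_m^N$, $\cO_l^N$. Then
\begin{align}
X(\lambda X(\ba),\bb)(u,z')&=\lambda_zX(\ba,\bb)(u+_Fz,z'),\label{insert}\\
Y(\lambda X(\ba),u)\,\mu X(\bb)&=\lambda_z\mu_{z'}X(\ba,\bb)(u+_Fz,z').\label{product}
\end{align}
In \eqref{insert} we expand in $z$, and in \eqref{product} we expand as in \eqref{cluster}.
\end{Proposition}

\begin{proof}
Write $Y(\bb,z')=Y(b_1,z_1')\cdots Y(b_l,z_l')$ and $E=V\ls{z_1'}\cdots\ls{z_l'}$. Then $Y(\bb,z')X(\ba)(z)$ is the expansion of $X(\ba,\bb)(z,z')$ in $\Delta(z)^{-N}E\ps z$. Indeed, the injective further expansion in $E\ls{z_1}\cdots\ls{z_m}$ turns both into the same operator product.

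Put $c=\lambda X(\ba)$. By \eqref{Xshift}, the left side of \eqref{insert} has the expansion
\[
Y(\bb,z')\cS(u)c=\lambda_z\,Y(\bb,z')X(\ba)(u+_Fz)\in E\ps u .
\]
By the first paragraph, this is also the expansion of the right side, which proves \eqref{insert}. The same paragraph shows that $Y(c,u)X(\bb)(z')$ is the expansion of $X(c,\bb)(u,z')$ in $z'$. Applying $\mu$ gives \eqref{product}.
\end{proof}

We write $[a,b]$ also for the element $\Res_t^FY(a,t)b$ of $V$. Since $X(a,b)(t,0)=Y(a,t)b$, a special case of \eqref{insert} is
\begin{equation}\label{resX}
\res_j\bar X(a_1,\dots,a_m)=\bar X(a_2,\dots,[a_1,a_j],\dots,a_m).
\end{equation}

\subsection{Free vertex $F$-algebras}

Fix $r$ and $N$. For $\alpha\in\mathbb N^r$ let $W_\alpha$ represent the functor $M\mapsto\cO^N_{|\alpha|}(M)^{\Sigma_\alpha}$, and put $W^N_r=W=\bigoplus_\alpha W_\alpha$.

Permuting the variables of the universal function gives $\xi_I\in\cO^N_m(W)$ for every sequence $I\in\{1,\dots,r\}^m$. These functions are unchanged under simultaneous permutation of entries and variables, and their coefficients span $W$. Put $\one=\xi_\varnothing$ and $e_i=\xi_{(i)}(0)$, and define
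\begin{equation}\label{free}
\cS(u)\xi_I(z)=\xi_I(u+_Fz),\qquad Y(\xi_I(z),u)\,\xi_J(z')=\xi_{IJ}(u+_Fz,z').
\end{equation}
The right sides have order $N$ and the required symmetry in $z$ and in $z'$, with values in $W\ps u$ and $W\ls u$, by \eqref{cluster}. So the universal property of the $W_\alpha$ makes \eqref{free} a definition of linear and bilinear maps.

\begin{Proposition}\label{freeprop}
$W^N_r$ is a vertex $F$-algebra, graded by $\mathbb N^r$. The tuple $(e_1,\dots,e_r)$ has order $N$, and $X(e_{i_1},\dots,e_{i_m})=\xi_{(i_1,\dots,i_m)}$. For any tuple $(a_1,\dots,a_r)$ of order $N$ in a vertex $F$-algebra $V$, there is a unique morphism $W^N_r\to V$ with $e_i\mapsto a_i$. The module $\bar W_\alpha$ represents $M\mapsto\cC^N_{|\alpha|}(M)^{\Sigma_\alpha}$.
\end{Proposition}

\begin{proof}
It suffices to check the axioms on the coefficients of the $\xi_I$. Axiom (1) is the case of \eqref{free} where $I$ or $J$ is empty, and axiom (2) follows from the associativity of $F$. Axiom (4) is the computation
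\[
\cS(u)\,\xi_{JI}(\iota u+_Fz',z)=\xi_{JI}(z',u+_Fz)=\xi_{IJ}(u+_Fz,z').
\]
For axiom (3), take $a,b,c$ to be $\xi_I(z),\xi_J(z'),\xi_K(z'')$. Both expressions are then expansions of
\[
\Delta(z)^{-N}\Delta(z')^{-N}\Delta(z'')^{-N}\,G=\xi_{IJK}(u+_Fv+_Fz,\ v+_Fz',\ z''),
\]
where $G$ is a power series in $z,z',z''$ with coefficients in $W\ps{u,v}[u^{-1},v^{-1},(u+_Fv)^{-1}]$. The first expression expands each coefficient in $W\ls v\ls u$, and the second in $W\ls u\ls v$. These agree after multiplication by a power of $u+_Fv$.

Similarly, $Y(e_i,u)Y(e_j,v)\xi_K(z)$ and $Y(e_j,v)Y(e_i,u)\xi_K(z)$ are two expansions of $\xi_{ijK}(u,v,z)$, and they agree after multiplication by $(u-v)^N$. Induction on $m$, using \eqref{free}, identifies the correlation functions of the $e_i$.

A morphism with $e_i\mapsto a_i$ must send $\xi_I$ to $X(a_{i_1},\dots,a_{i_m})$. This rule defines a linear map, which is a morphism by \eqref{Xshift} and \eqref{product}. Finally, by \eqref{free}, a linear map $W_\alpha\to M$ kills the images of all $\cS^{(n)}$, $n\geq1$, exactly when the corresponding function is translation invariant.
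\end{proof}

\subsection{Polarization}\label{s43}

A \emph{preoperation} is a natural family of maps $\theta\colon V^r\to\bar V$. We regard operations as those preoperations that factor through $\bar V^r$.

By Proposition~\ref{freeprop}, a preoperation is the same as a compatible family of elements $\theta(e_1,\dots,e_r)\in\bar W^N_r$, $N\geq1$. Decomposing by multidegree, we obtain a unique expression
\begin{equation}\label{components}
\theta(\ba)=\sum_\alpha\lambda_\alpha\bar X(\ba^\alpha).
\end{equation}
Here $\ba^\alpha$ repeats $a_i$ exactly $\alpha_i$ times, and $\lambda_\alpha$ is a functional on $\cC_{|\alpha|}^{\Sigma_\alpha}$. For each $N$, almost all $\lambda_\alpha$ vanish on functions of order $N$. The term $\alpha=0$ is a multiple of $\one$ and equals $\theta(0,\dots,0)$.

We call $\theta$ \emph{homogeneous} of multidegree $\alpha$ if only the term $\lambda_\alpha$ occurs. Its \emph{polarization} $\tilde\theta$ is then the preoperation of multidegree $(1,\dots,1)$ in $|\alpha|$ variables given by $\lambda_\alpha\circ\Tr_{\Sigma_\alpha}$. By the multilinearity and symmetry of $X$, it is the component of multidegree $(1,\dots,1)$ of $\theta(b_1+\dots+b_{\alpha_1},\dots)$.

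\begin{Proposition}\label{polar}\quad
\begin{itemize}
\item[(a)] The homogeneous components of an operation are operations, and so are their polarizations.
\item[(b)] The operations of multidegree $(1,\dots,1)$ in $m\geq1$ variables correspond bijectively to the $\ell\in\Lie(m)$, and are given by $\rho_\ell\bar X(\ba)=\ell(\ba)$.
\item[(c)] If $F$ is divisible and $m=|\alpha|\geq1$, polarization is a bijection from the operations of multidegree $\alpha$ onto $\Lie(m)^{\Sigma_\alpha}$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) A preoperation $\theta$ is an operation if and only if the preoperations
\begin{equation}\label{descent}
\theta(a_1,\dots,a_i+\cS^{(n)}b,\dots,a_r)-\theta(a_1,\dots,a_r),\qquad n\geq1,
\end{equation}
in $r+1$ variables vanish. The term $\lambda_\alpha$ contributes to \eqref{descent} only in the multidegrees $(\alpha_1,\dots,\alpha_i-j,\dots,\alpha_r,j)$ with $1\le j\leq\alpha_i$. For fixed $i$, each of these determines $\alpha$. So each component of an operation is an operation. A polarization is a component of the operation $\theta(b_1+\dots+b_{\alpha_1},\dots)$.

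(b) Every function in $\cC_m(M)$ is the image of $\bar X(e_1,\dots,e_m)$ under a linear map. So, by \eqref{Xshifti}, $\rho\bar X$ is an operation exactly when $\rho\in\cR(m)$. Now apply Theorem~\ref{residues}. The formula follows by induction from \eqref{recursion} and \eqref{resX}.

(c) By Proposition~\ref{trace}, polarization is injective in every multidegree, and each $\rho_\ell$ with $\ell\in\Lie(m)^{\Sigma_\alpha}$ is the polarization of a preoperation $\theta$. We must show that $\theta$ is an operation. The polarization of the $j$-th component of \eqref{descent} is $\ell$, evaluated with $\cS^{(n)}$ applied to $j\geq1$ of its arguments. This is zero, because $\ell$ is an operation. By injectivity, \eqref{descent} vanishes.
\end{proof}

\subsection{The symbol}\label{s44}

\begin{proof}[Proof of part \textup{(a)} of the main theorem]
First let $\theta$ be a homogeneous operation of multidegree $\alpha\ne0$, with functional $\lambda$. By Propositions~\ref{polar} and~\ref{primitive}, we have $\lambda\circ\Tr_{\Sigma_\alpha}=\rho_{\tilde P}$ for a unique primitive $P$ of multidegree $\alpha$.

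The operations $[\theta(\ba),b]$ and $P(\ad\ba)b$ have multidegree $(\alpha,1)$. Their polarizations are $[\tilde P(\ba),b]$ and $\tilde P(\ad\ba)b$, which agree by the Jacobi identity. The group $\Sigma_{(\alpha,1)}$ fixes an index, so Proposition~\ref{trace} applies for every $F$. Hence $\ad\theta(\ba)=P(\ad\ba)$.

To treat sums, define for $Q_1,\dots,Q_m\in T_r$
\[
\Omega(Q_1,\dots,Q_m)=\sum_{\gamma\in\Sigma_m}\kappa_{y_{\gamma1}\cdots y_{\gamma m}}\,Q_{\gamma1}\cdots Q_{\gamma m}\in\cC^1_m(T_r).
\]
The coefficient of $\underline w$ in $\Omega(\mathbf x^\alpha)$ is $\Tr_{\Sigma_\alpha}\kappa_w$. So \eqref{chain} gives
\begin{equation}\label{symbol}
P=\lambda\bigl(\Omega(\mathbf x^\alpha)\bigr).
\end{equation}
For a general reduced operation, almost all $\lambda_\alpha$ in \eqref{components} vanish on functions of order $1$. By \eqref{symbol}, almost all of the corresponding primitive polynomials vanish, and their sum has the required property.

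For uniqueness, suppose that $Q(\ad\ba)b=0$ identically. We may assume that $Q$ is homogeneous of degree $m$. By Proposition~\ref{polar}(b), the Lie polynomial $\tilde Q(\ad y_1,\dots,\ad y_m)y_{m+1}$ is zero. Its terms ending in $y_{m+1}$ add up to $\tilde Qy_{m+1}$. Hence $Q=0$.
\end{proof}

In particular, a reduced operation has central values if and only if its symbol is zero.

\subsection{Construction of divided powers and necessity of divisibility}\label{s45}

\begin{proof}[Proof of part \textup{(b)}]
Let $F$ be divisible. By Propositions~\ref{polar}(c) and~\ref{primitive}, the symbol is a bijection in each multidegree $\alpha\neq0$. Explicitly, the operation with symbol $P$ is
\begin{equation}\label{formula}
\theta_P(\ba)=\rho_{\tilde P}\bigl(g\,\bar X(\ba^\alpha)\bigr),\qquad\Tr_{\Sigma_\alpha}g=1.
\end{equation}
Almost all components of a reduced operation have symbol zero, so they vanish. Thus (i) implies (ii). Clearly (ii) implies (iii).

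Suppose that $F$ is not $p$-divisible. Take $\mu$ from Proposition~\ref{obstruction}(b), and put $\theta(a)=\mu\bar X(a,\dots,a)$. This is a nonzero reduced preoperation of degree $p$. We show that it is an operation, by the argument familiar from Steenrod's cyclic powers.

The mixed terms of $\bar X(a+b,\dots,a+b)$ form free orbits under $\sigma$, so $\mu$ kills their sum. Hence $\theta$ is additive. By \eqref{Xshifti} and translation invariance,
\[
\bar X(\cS(u)b,\dots,\cS(u)b)=\bar X(b,\dots,b).
\]
The coefficient of $u^{pn}$ on the left is $\bar X(\cS^{(n)}b,\dots,\cS^{(n)}b)$ plus a $\sigma$-trace. So $\theta(\cS^{(n)}b)=0$ for $n\geq1$, and $\theta$ is an operation. Its polarization $\mu\circ\Tr_{\Sigma_p}$ vanishes, so its values are central. Thus (iii) fails.
\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
The operation $[a,a]$ has polarization $[a,b]+[b,a]=0$. If $F$ is $2$-divisible, it vanishes by Proposition~\ref{trace}.

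Otherwise take $h$ from Proposition~\ref{obstruction}(a) with $p=2$. Since $2M=0$, the function $\kappa h\in\cC^1_2(M)$ is symmetric. By Proposition~\ref{freeprop} it defines a linear map $\bar W_1^1\to M$, supported in degree $2$. This map sends $[e_1,e_1]$ to $\rho_{[y_1,y_2]}(\kappa h)=h(0)\neq0$.
\end{proof}

\begin{proof}[Proof of part \textup{(d)}]
Assume (i). All other primes are invertible in $R$, so $F$ is divisible. Let $a\mapsto a^{[p]}$ be the unique reduced operation with the primitive symbol $x_1^p$. Then $\ad a^{[p]}=(\ad a)^p$. The remaining axioms are $[a,a]=0$, the rule $(ca)^{[p]}=c^pa^{[p]}$, and Jacobson's formula for $(a+b)^{[p]}$. Each is an equation between reduced operations whose symbols agree, because it holds in associative $\mathbb F_p$-algebras. So they hold by part (b). Any natural $p$-map is reduced with symbol $x_1^p$, which gives uniqueness. Thus (i) implies (ii), and (ii) clearly implies (iii).

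Suppose that (i) fails and (iii) holds. In $\bar W_2^1$ we then have $(\ad e_1)^pe_2=[c,e_2]$ for some $c$. By the grading we may take $c$ of multidegree $(p,0)$. So $c$ is the class of $\lambda\xi_{(1,\dots,1)}$ for a functional $\lambda$ on $\cO_p^1$. With $h$ as in Proposition~\ref{obstruction}(a), put
\[
f=\frac{\kappa h}{z_p-_Fz_{p+1}}=\kappa_{y_1\cdots y_{p+1}}h\in\cC_{p+1}^1(M).
\]
Let $\Phi\colon\bar W_{(p,1)}\to M$ be the linear map corresponding to $\Tr_{\Sigma_p}f$. By \eqref{free} and \eqref{resinv},
\[
\Phi[c,e_2]=\lambda_z\sum_{\gamma\in\Sigma_p}\gamma(\kappa h)(z)\,\Res_u^F\frac1{u+_Fz_{\gamma p}}=\lambda\bigl(\Tr_{\Sigma_p}(\kappa h)\bigr)=0.
\]
On the other hand, let $\ell=[y_1,[\dots,[y_p,y_{p+1}]\dots]]$. The coefficient of $y_1\cdots y_{p+1}$ in $\Tr_{\Sigma_p}\ell$ is $1$. So \eqref{chain} gives
\[
\Phi\bigl((\ad e_1)^pe_2\bigr)=\rho_\ell(\Tr_{\Sigma_p}f)=\rho_{\Tr_{\Sigma_p}\ell}(f)=h(0)\ne0,
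\]
a contradiction.
\end{proof}

\subsection{Examples: the additive and multiplicative laws}

Over a field, $\Prim_r$ is the free Lie algebra in characteristic zero \cite{Reu} and the free restricted Lie algebra in characteristic $p$ (Proposition~\ref{primitive} and \cite[Theorem~1.2.5]{Fr}). This gives the first two cases listed in the introduction. The third is contained in the following result, which applies in particular to ordinary vertex algebras over any ring.

\begin{Corollary}\label{additive}
Suppose that $F$ is the additive law, or that $R$ is a field and $F$ has infinite height, or that $R$ is torsion-free. Then the symbols of reduced operations are exactly the elements of $L_r$. Hence every reduced operation is the sum of a linear combination of iterated brackets and a reduced operation with central values.
\end{Corollary}

\begin{proof}
An iterated bracket is its own symbol, so it suffices to show that all symbols lie in $L_r$.

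If $R$ is torsion-free, then $\Prim_r=L_r$. Indeed, this holds over $R\otimes\mathbb Q$, and $T_r/L_r$ is a free module by the triangularity of the Lyndon basis \cite{Reu}.

Let $F$ be additive. By \eqref{symbol}, it suffices to show that $\Omega(Q_1,\dots,Q_m)$ has coefficients in $L_r$ whenever all $Q_i\in L_r$. This is clear for $m=1$. For $m\geq2$, formula \eqref{resrule} gives
\[
\res_j\Omega(Q_1,\dots,Q_m)=\Omega(Q_2,\dots,[Q_1,Q_j],\dots,Q_m),
\]
and by symmetry the same holds along every diagonal. By induction, the image of $\Omega(Q_1,\dots,Q_m)$ in $\cC_m^1(T_r/L_r)$ has no poles. It is homogeneous of degree $1-m<0$ in $z$, so it is zero.

If $F$ has infinite height over a field, Lazard's theorem \cite{Laz} gives a series $\phi(z)=z+\cdots$ with $\phi(u+_Fv)=\phi(u)+\phi(v)$. Substituting $\phi^{-1}$ into $\cS$ and $Y$ identifies vertex $F$-algebras with ordinary vertex algebras. This preserves $\bar V$, and it preserves the bracket because $\omega_F=d\phi$. So this case reduces to the additive one.
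\end{proof}

\begin{Example}
Let $pR=0$ and let $F$ be $p$-divisible. By \eqref{pseries}, $s$ is a unit of $R\ls q$, since $R\ls z$ is free over $R\ls{z^p}$. By \eqref{decomp}, the function $t_p\eta/s(\Pi)$ has $\Sigma_p$-trace $-(p-1)!=1$. So \eqref{formula} becomes
\[
a^{[p]}=\rho_\ell\Bigl(\frac{t_p\eta}{s(\Pi)}\,\bar X(a,\dots,a)\Bigr),\qquad\ell=\sum_{\gamma\in\Sigma_p}y_{\gamma1}\cdots y_{\gamma p}.
\]
For $p=2$, the series $z+\iota z$ is a unit multiple of $[2]_F(z)$, and we may instead use $g=t_1/(t_1+\iota t_1)$. This gives
\[
a^{[2]}=\Res^F_{z=0}\frac{z}{z+\iota z}\,Y(a,z)a\,dz .
\]
For the multiplicative law $u+v+uv$ we have $z/(z+\iota z)=(1+z)/z$ and $\omega_F=dz/(1+z)$. Hence $a^{[2]}$ is the class of the constant term $a_{(-1)}a$ of $Y(a,z)a$.
\end{Example}

\end{document}
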